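# Polaron Dissociation in the Fröhlich Electron Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider electrons in a polar dielectric with a compensating jellium, at zero temperature and in the thermodynamic limit. We prove from the full Fröhlich Hamiltonian that the polarons dissociate as the density increases. In the dilute limit, each electron gains at least Pekar's energy from the lattice. At high density, both this gain and the energy stored in the polarization are at most $Cr_s^{1/8}|\ln r_s|^{11}$ in effective atomic units. The bound is uniform up to infinite electron-phonon coupling, and it includes the bipolaron regime. It requires no phonon cutoff, no assumption on the ground state and no Lindemann criterion.

---

A carrier added to an ionic insulator binds to its own polarization and forms a polaron. When many carriers are present, they screen one another, and the binding is expected to disappear. Quémerais and Fratini [1] proposed this dissociation as the mechanism of the insulator-to-metal transition at strong coupling. They described a Wigner crystal of polarons by a single jellium sphere, treated it with Feynman's trial action, and located the transition with two Lindemann criteria. For a frozen polarization, they suggested a Mott-like condition on $n^{1/3}R_P$, where $n$ is the density and $R_P$ the polaron radius.

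Dipolar interactions were later included in the harmonic approximation [2,3]. On the metallic side, the screening of polarons has been studied by variational and diagrammatic methods [4,5]. Each of these works assumes a particular phase, so none excludes that another state keeps its binding energy at high density. Rigorous results on many polarons concern stability and the absence of multipolaron binding, without a background [6]. To our knowledge, dissociation itself has not been proved.

The difficulty is the precision required. The polaron energy is of order $E_*=m^*e^4/\hbar^2\varepsilon_\infty^2$. Let $r_s$ be the Wigner–Seitz radius in units of $a_*=\hbar^2\varepsilon_\infty/m^*e^2$. As $r_s\to0$, the exchange energy per electron grows as $E_*/r_s$ [7], and even the correlation energy grows as $E_*|\ln r_s|$. For the gas without phonons, an error $o(E_*)$ was reached only recently [8]. We do not use that result. We compare the systems with and without phonons directly, without calculating either energy.

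We take $N$ spin-½ electrons on a cubic torus of volume $\Omega=L^3=N/n$, with units $\hbar=m^*=k_F=1$, so that $n=1/3\pi^2$. The Coulomb coupling $e^2/\varepsilon_\infty$ becomes $g=(4/9\pi)^{1/3}r_s$, and $E_*=g^2$. We put $\eta=\varepsilon_\infty/\varepsilon_s$ and $\lambda=1-\eta$. The phonon frequency $\omega$ and the Fröhlich constant $\alpha$ are related by $\alpha^2\omega=\lambda^2g^2/2$.

Fourier coefficients are $f_k=\int fe^{-ikx}$, and the Coulomb potential has $v_k=4\pi/k^2$, $v_0=0$. With $T$ the kinetic energy and $N_{ph}$ the phonon number, the Hamiltonians are

$$H_e=T+g\sum_{i<j}v(x_i-x_j),\qquad H=H_e+\omega N_{ph}+\sum_j\Phi(x_j), \tag{1}$$

$$\Phi(x)=\sum_k\mu_k\left(a_ke^{ikx}+a_k^*e^{-ikx}\right),\qquad \mu_k^2=\frac{\lambda g\omega v_k}{2\Omega}.$$

Let $E_e$ and $E$ be their ground state energies. The binding energy per electron is

$$B=\limsup_{N\to\infty}\,(E_e-E)/N\ \ge0 .$$

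We write $-c_P\alpha^2\omega$ for Pekar's single-polaron energy, with $c_P\approx0.1085$ [9].

**Theorem.** *Fix $0<\eta<1$ and $\alpha_0>0$. There are positive constants $C$ and $r_0$, depending only on $\eta$ and $\alpha_0$, such that for every $\alpha\ge\alpha_0$,*

$$B\ge c_P\alpha^2\omega-CE_*/r_s\qquad(r_s\ge1), \tag{2}$$

$$B\le CE_*\,r_s^{1/8}|\ln r_s|^{11}\qquad(r_s\le r_0). \tag{3}$$

*For $r_s\le r_0$, the bound (3) also holds for the upper limits of $\omega\langle N_{ph}\rangle/N$ and $(\langle H_e\rangle-E_e)/N$ in any sequence of ground states of $H$.*

Below, $X\lesssim Y$ means $X\le CY$ with such a constant, and $L$ is always taken large at fixed $g$. Let $Y_\nu\ge0$ be the periodic Yukawa potential, with coefficients $4\pi/(k^2+\nu^2)$, and put $u_\nu=v+8\pi/L-Y_\nu$. For $\nu\ge1/L$, the coefficients of $u_\nu$ are positive and increase with $\nu$, and $u_\nu(0)+\|\nabla u_\nu\|_2^2\lesssim\nu$. Splitting $v$ into the zero-mean parts of $u_1$ and $Y_1$ gives Onsager's bound

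$$\sum_{i<j}v(x_i-x_j)\ge-CN. \tag{4}$$

The dilute bound (2) is elementary. Take $N$ to be a cube, and place Pekar orbitals on a simple cubic lattice, cut off radially so that they do not overlap. Their exponential decay makes the cost $O(g)$ per electron. With the optimal coherent phonon state, their Slater determinant has energy $-c_P\alpha^2\omega N+\eta gI+O(gN)$, where $I$ is the mutual Coulomb energy of the orbitals. By Newton's theorem, $I$ is the Madelung energy plus a term proportional to $Nn\langle r^2\rangle$, so $I\lesssim N$. Together with (4), this proves (2).

The last assertion of the theorem follows from (3). Indeed,

$$H=\tfrac\eta2\,\omega N_{ph}+H^{(1)}=\tfrac\eta2H_e+(1-\tfrac\eta2)H^{(2)},$$

where $H^{(1)}$ and $H^{(2)}$ have the form (1), with $\lambda$ replaced by $\lambda/(1-\eta/2)<1$ and with larger $\alpha$. One applies (3) to them and uses $\langle H\rangle\le E_e$.

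We now prove (3). The idea is to lower the energy further, by subtracting a convex functional of the mean density. A minimizer of this auxiliary problem is stable against the added attraction, so its susceptibility is bounded. This controls its fluctuations well enough to derive a screening equation, which shows that the auxiliary problem has gained almost nothing over $E_e$.

There are seven steps. Throughout, $g$ is small, $\omega\lesssim g^2$, $\ell=\ln(1/g)$, and

$$\delta=g^{17/8},\quad\Lambda=g^{-5/4},\quad\Lambda_1=g^{-7/8},\quad A=g^{7/8}\ell^3,\quad c_1=\ell^{-4},\quad c_2=g^{-3/8}.$$

These values matter only up to constant factors. We write $u=u_\Lambda$, with Fourier coefficients $u_k$. Our aim is $E_e-E\lesssim\delta\ell^{11}N$.

**(i)** We first remove the short wavelengths. Let $H_\Lambda$ be $H$ with $v_k$ replaced by $u_k$ for $k\ne0$, in both the repulsion and the coupling. Call its ground state energy $E_\Lambda$.

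Since $v_k=u_k+(Y_\Lambda)_k$, we may write $\Phi$ as a sum of two independent fields, the orthogonal combination being decoupled. Adding a $k=0$ oscillator can only lower the energy, and the mean of $Y_\Lambda$ costs $O(gN/\Lambda^2)$. Hence $E\ge\inf\mathrm{spec}(H_\Lambda+H_Y)-C\delta N$, where

$$H_Y=g\sum_{i<j}Y_\Lambda(x_i-x_j)+\omega\int a^*a+\mu\int S(z)\,[a(z)+a^*(z)]\,dz .$$

Here $\mu^2=\lambda g\omega/2$, $S(z)=\sum_jy(x_j-z)$ and $y*y=Y_\Lambda$. The function $y$ is the periodization of a Bessel kernel $y^\infty$, with $0\le y^\infty\lesssim|x|^{-2}e^{-\Lambda|x|/2}$. The coupling is understood as a quadratic form.

We use the Lieb–Yamazaki commutator [10] close to each electron. Elsewhere we complete a square against the repulsion, in the spirit of [6]. Let $r_j$ be the distance from $x_j$ to its nearest neighbour, capped at 1. The Lieb–Yau inequality for fermions [11] gives

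$$\sum_jr_j^{-2}\lesssim T+N. \tag{5}$$

Let $F$ be the radial field with $\nabla\cdot F=y^\infty$. Then $|F|\lesssim\min(|x|^{-1},\Lambda^{-1}|x|^{-2})$ and $\|F\|_2^2\lesssim1/\Lambda$. Choose a smooth $0\le\vartheta\le1$, equal to 1 below $1/4$ and to 0 above $1/2$. The functions

$$F_j(z)=F(x_j-z)\,\vartheta_j,\qquad\vartheta_j=\vartheta(|x_j-z|/r_j),$$

have disjoint supports. We decompose

$$S=\sum_j\nabla_j\cdot F_j+S',\qquad S'=\sum_jt_j-\sum_jF\cdot\nabla_j\vartheta_j ,$$

where $t_j=y(x_j-z)-\vartheta_jy^\infty(x_j-z)$ lies between 0 and $y(x_j-z)$. Since $|\nabla_jr_j|\le1$, both $t_j$ and $F\cdot\nabla_j\vartheta_j$ have squared $L^2$ norm $\lesssim1/\Lambda r_j^2$. The terms of the last sum have disjoint supports, so

$$\|S'\|_2^2\le\frac2{\sqrt\lambda}\sum_{i<j}Y_\Lambda(x_i-x_j)+\frac C\Lambda\sum_jr_j^{-2}.$$

Completing the square for $S'$, with a fraction $\sqrt\lambda$ of the field energy, costs $\sqrt\lambda\,g\|S'\|_2^2/2$. The repulsion pays for the first term. By (5), the rest is at most $Cg^{9/4}(T+N)$.

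In the divergence terms, we integrate by parts in $x_j$ and apply the Schwarz inequality. Because the supports are disjoint, these terms are bounded below by

$$-\frac\delta2T-\frac{Cg\omega}{\delta\Lambda}\Big(\int a^*a+N\Big).$$

As $g/\delta\Lambda=g^{1/8}$, the remaining field energy absorbs $\int a^*a$. Thus $H_Y\ge-\delta T-C\delta N$.

Now $H_\Lambda-\delta T$ is $(1-\delta)$ times the same Hamiltonian with $g'=g/(1-\delta)$ and $\omega'=\omega/(1-\delta)$. Moreover $E_e(g)\le(1-\delta)E_e(g')+C\delta N$, because (4) gives $\langle T\rangle\lesssim N$ in a jellium ground state. It is therefore enough to prove

$$E_e-E_\Lambda\lesssim\delta\ell^{11}N. \tag{6}$$

**(ii)** We next define the auxiliary problem, in which the electron number $\mathcal N$ is free. Spin indices are suppressed. Put $n_L=(N+L^{3/2})/\Omega$, $q=\psi^*\psi-n_L$ and $h_0=(p^2-1)/2$. From now on $\mu_k^2=\lambda g\omega u_k/2\Omega$, including $k=0$. Let

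$$H'=\int\psi^*h_0\psi+\frac g2\iint u(x-y):\!q(x)q(y)\!:+\,\omega N_{ph}+\int\Phi q .$$

Apart from the $k=0$ oscillator,

$$H'=H_\Lambda-\frac{\mathcal N}2+\frac{gu_0}{2\Omega}\left[(\mathcal N-n_L\Omega)^2-\mathcal N\right],\qquad 4\pi L^2\le u_0\le8\pi L^2. \tag{7}$$

Let $\zeta=\Lambda^2Y_\Lambda/4\pi$, which is a probability density. For a function $f$, let $f^\sharp=f-\Lambda_1^2Y_{\Lambda_1}*f/4\pi$ be its short wavelength part. Let $\Upsilon(s)$ equal $s^2/2$ for $|s|\le1$ and $|s|-1/2$ otherwise. We introduce three convex functionals:

$$D(f)=\frac12\int f\,(u*f),\qquad G(f)=\int\left[c_1\Upsilon(f)+c_2^{-1}\Upsilon(c_2f^\sharp)\right],$$

$$D_A(f)=\max_{|V|\le A}\int\Big[V\,(\zeta*f)-\frac{|\nabla V|^2+L^{-2}V^2}{8\pi\kappa}\Big],\qquad\kappa=\frac{\eta g}2. \tag{8}$$

The derivative of $D_A$ is $\zeta*V$, where $V$ is the maximizer. Since $(Y_{1/L})_k\zeta_k^2\le u_k$, the concavity in $V$ gives $0\le D_A\le\kappa D$ and

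$$D_A(f')\le D_A(f)+\int(\zeta*V)(f'-f)+\kappa D(f'-f).$$

Thus $\mathcal G=\eta gD-D_A+G$ is nonnegative and convex. We minimize

$$\mathcal F(\Psi)=\langle H'\rangle-\mathcal G(f),\qquad f=\langle q\rangle=\rho-n_L .$$

Taking a low-energy state of $H_\Lambda$ in (7), we find

$$\min\mathcal F\le E_\Lambda-N/2+o(N). \tag{9}$$

A minimizer exists. By concavity in the density matrix, it suffices to consider states of definite $\mathcal N$. Completing the phonon square gives $\mathcal F\ge\langle T\rangle-C_L(\mathcal N+1)$, so the Pauli principle bounds $\mathcal N$ and $\langle T\rangle$ along a minimizing sequence. A subsequence of the densities then converges in $L^2$. Linearizing $\mathcal G$ at the limit adds a bounded potential to $H'$. The resulting Hamiltonian has a ground state, since the electrons are confined and the phonons massive [12]. By convexity, this state minimizes $\mathcal F$.

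We fix this minimizer $\Psi$, with its $f$ and $V$. Let $K$ be the linearized Hamiltonian, shifted so that $K\Psi=0$. The state $\Psi$ lies in the domains of $T$ and $N_{ph}$, so $\rho$ is continuous and $M=\max(1,\|\rho\|_\infty)$ is finite. For any state $\Psi'$, with any electron number and mean charge $f'$, minimality gives

$$\langle K\rangle_{\Psi'}\ge\kappa D(f'-f)+G(f')-G(f)-\int G'(f)(f'-f)\ \ge0. \tag{10}$$

**(iii)** Equation (10) plays the role of Gaussian domination in the theory of infrared bounds [13]. A tilde will denote subtraction of the mean in $\Psi$. For bounded real $w$, put $\tilde q(w)=\int w\tilde q$ and $\|w\|_*^2=\Omega^{-1}\sum_k|w_k|^2/u_k$. Minimizing over $f'$ gives

$$K+\tilde q(w)\ge-\|w\|_*^2/2\kappa. \tag{11}$$

Replace $w$ by $tw$, test on $\Psi-t\Psi_1$, let $t\to0$ and optimize over $\Psi_1$. The result is the susceptibility bound

$$m(w):=\langle\tilde q(w)\Psi,K^{-1}\tilde q(w)\Psi\rangle\le\|w\|_*^2/2\kappa. \tag{12}$$

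If $\|f\|_\infty\le1/2$ and $c_2\|f^\sharp\|_\infty\le1/2$, the same argument with the two terms of $G$ gives

$$m(w)\le\|w\|_2^2/2c_1,\qquad m(w^\sharp)\le\|w\|_2^2/2c_2. \tag{13}$$

These two conditions will be verified in step (iv). The $f$-sum rule and the Schwarz inequality give

$$\|\tilde q(w)\Psi\|^4\le\tfrac12M\|\nabla w\|_2^2\,m(w). \tag{14}$$

The phonon equation of motion reads

$$\omega\langle a_k\rangle=-\mu_kf_k,\qquad(K+\omega)\tilde a_k\Psi=-\mu_k\tilde q_k\Psi. \tag{15}$$

Thus $\langle\Phi\rangle=-\lambda g\,u*f$. Put $\sigma=u*\tilde q$. The annihilation part of $\tilde\Phi(x)$, applied to $\Psi$, equals $-\frac12\lambda g\omega(K+\omega)^{-1}\sigma(x)\Psi$. Its squared norm is $\lesssim g\omega\Lambda$, by (12), $(K+\omega)^2\ge4\omega K$ and $\|u\|_*^2=u(0)$. For the creation part, one adds $\sum_k\mu_k^2\lesssim g\omega\Lambda$. Using (12) and (14) for $\sigma$, we find that the fluctuating potential $\xi=g\sigma+\tilde\Phi$ obeys

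$$\|\tilde\Phi(x)\Psi\|\lesssim g^{7/8},\qquad\|\xi(x)\Psi\|\lesssim g^{1/8}M^{1/4}. \tag{16}$$

In the electron equation of motion, the terms containing $u*f$ cancel:

$$[\psi(x),K]=(h_0+W)\psi(x)+\Theta(x),\qquad W=\zeta*V-G'(f),\qquad\Theta(x)=\xi(x)\psi(x). \tag{17}$$

We combine the addition and the removal of an electron, as in the Lehmann representation. For an orbital $\varphi$, write $\psi(\varphi)=\int\bar\varphi\psi$, and likewise for $\Theta$. Define

$$J\varphi=\psi(\varphi)^*\Psi\oplus\overline{\psi(\varphi)\Psi},\qquad R\varphi=\Theta(\varphi)^*\Psi\oplus\overline{\Theta(\varphi)\Psi},\qquad\mathcal L=K\oplus(-\bar K),$$

where the bar refers to the conjugate Hilbert space. Let $\Pi$ project onto the second summand. Then $J$ is an isometry, $\gamma=J^*\Pi J$ is the one-body density matrix, and

$$\mathcal LJ=J(h_0+W)+R,\qquad J^*R=-g\,u\circ\gamma. \tag{18}$$

Here $u\circ\gamma$ has the kernel $u(x-y)\gamma(x,y)$. The second identity follows from $[\psi(x),\xi(y)]=gu(x-y)\psi(x)$, which also gives

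$$\{\Theta(x),\Theta^*(y)\}=\delta^3(x-y)\xi(x)^2-gu(x-y)\left[\psi^*(y)\Theta(x)+\Theta^*(y)\psi(x)\right]-g^2u(x-y)^2\psi^*(y)\psi(x).$$

Its mean is the kernel of $R^*R$, and $R$ is bounded at finite $L$. The last term gives a nonpositive operator, because $u^2$ has nonnegative Fourier coefficients.

In the middle term, write $u=u_1+(Y_1-Y_\Lambda)$. Fourier expansion bounds the first part by $2gu_1(0)\|R\|$. For the second part, we integrate over the argument of $\Theta$ first and obtain $2gM^{1/2}\|Y_1-Y_\Lambda\|_2\|R\|$. Solving the resulting quadratic inequality,

$$\|R\|\lesssim\sup_x\|\xi(x)\Psi\|+gM^{1/2}. \tag{19}$$

**(iv)** We now turn (18) into pointwise bounds on the density.

**Lemma.** *Let $h=h_0+W_1$, with $W_1$ smooth and $|W_1|\le1/2$. Suppose that $\|\mathcal LJ-Jh\|\le d$, where $d\ge g$, and that $1(|h|\le\epsilon)(x,x)\lesssim\epsilon+\epsilon^{3/2}$ for all $x$ and all $\epsilon\ge d$. Put $P=1(h\le0)$, $Z=\Pi J-JP$ and $Q=\gamma-P=J^*Z$. Then*

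$$\|Z\,1(|h|>\epsilon)\|\le d/\epsilon,\qquad\sup_{x,y}|Q(x,y)|\lesssim d\ell+d^{3/2}. \tag{20}$$

*If $h=h_0$ and $d\lesssim1$, then also $|\rho(x)-\rho(y)|\lesssim d\ell\,|x-y|^{4/9}$.*

To prove this, note that $Z_+=\Pi J\,1(h>\epsilon)$ solves a Sylvester equation with separated spectra [14], since $\mathcal L\le0$ on the range of $\Pi$. Its solution is

$$Z_+=-\int_0^\infty e^{t\mathcal L}\,\Pi(\mathcal LJ-Jh)\,1(h>\epsilon)\,e^{-th}\,dt ,$$

so $\|Z_+\|\le d/\epsilon$. The operator $(1-\Pi)J\,1(h<-\epsilon)$ is treated in the same way. This gives the first bound.

Divide the spectrum into the shell $|h|\le d$, numbered 0, and the shells $2^{j-1}d<|h|\le2^jd$. On shell $j$ we have $\|Z\|\le2^{1-j}$, and the local spectral weight is $\lesssim b_j=2^jd+(2^jd)^{3/2}$. The two diagonal blocks of $Q$ with respect to $P$ equal those of $\pm Z^*Z$. Their kernels are therefore $\lesssim(\sum_j2^{-j}b_j^{1/2})^2\lesssim d+d^{3/2}$.

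In the off-diagonal blocks, one shell $i$ must meet $[-1,0]$. Their kernels are thus

$$\lesssim\sum_{i,j}2^{-\max(i,j)}(b_ib_j)^{1/2}\lesssim\sum_i2^{-i}b_i\lesssim d\ell+d^{3/2}.$$

For $h=h_0$, taking a difference in one argument multiplies $b_j^{1/2}$ by $C|x-y|^{4/9}(1+2^jd)^{2/9}$. The sums still converge, because $3/4+2/9<1$. This proves the lemma.

We apply it with $h=h_0$ and $d=\|W\|_\infty+\|R\|+g$. Since $|W|\le A+3$, equations (16), (19) and (20) give $M\lesssim1+\ell M^{1/2}+M^{3/4}$. In this application we may increase $d$ to be at least 1. The sum over $i$ then has a single term, and the factor $\ell$ is absent. Hence $M\lesssim1$.

Returning to the original $d$, which is now $\lesssim1$, the lemma gives

$$\|f\|_\infty\lesssim d\ell,\qquad c_2\|f^\sharp\|_\infty\lesssim c_2\Lambda_1^{-4/9}d\ell=g^{1/72}d\ell .$$

It follows that $\|G'(f)\|_\infty\lesssim d\ell^{-3}$, and therefore $d\lesssim A+\|R\|\lesssim g^{1/8}$. The conditions for (13) are satisfied.

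We can now improve (16). Write $u=u_{\nu_0}+\sum_\nu(Y_\nu-Y_{2\nu})$, with $\nu_0$ of order $g^{1/2}$ and $O(\ell)$ dyadic values of $\nu$. By (12) and (14), the first piece has variance $\lesssim1$. Each other piece has $\|w\|_2\|\nabla w\|_2\lesssim1$, and hence variance $\lesssim\ell^2$ by (13) and (14). Thus $\|\sigma(x)\Psi\|\lesssim\ell^2$. Repeating the previous estimates,

$$\|R\|+\|G'(f)\|_\infty\lesssim A\ell^{-3},\qquad\|f\|_\infty\lesssim A\ell,\qquad\|f^\sharp\|_\infty\lesssim A\ell\Lambda_1^{-4/9}. \tag{21}$$

**(v)** We show that the constraint $|V|\le A$ is inactive. By the regularity theory of the obstacle problem [15], $V\in W^{2,p}$ for every finite $p$, and

$$(-\Delta+L^{-2})V=4\pi\kappa\,\zeta*f \tag{22}$$

where $|V|<A$. Almost everywhere on the sets $V=\pm A$, one has $\Delta V=0$ and $\pm\zeta*f\ge0$. In particular, $\|\Delta V\|_\infty\lesssim gA\ell$.

Let $V_1$ be obtained from $V$ by a smooth Fourier cutoff at $k_1=g^{1/2}\ell^2$. Then $V-V_1$ and $V-\zeta*V$ are $O(A\ell^{-3})$ uniformly. For $h=h_0+V_1$, we thus have $\|\mathcal LJ-Jh\|\lesssim A\ell^{-3}$. We claim the local Weyl law, with spin summed,

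$$1(h\le\epsilon)(x,x)=\frac{[1+2\epsilon-2V_1(x)]^{3/2}}{3\pi^2}+O(A\ell^{-3}),\qquad|\epsilon|\le\tfrac14. \tag{23}$$

Put $\beta=A\ell^{-4}$ and $z=1+it$. The function

$$F_\beta(s)=\int e^{-zs+\beta^2z^2/2}\,\frac{dt}{2\pi z}$$

is the step $1(s\le0)$ smoothed by a Gaussian of width $\beta$. The sharp step lies between $F_\beta(s+\beta\ell)$ and $F_\beta(s-\beta\ell)$, up to $O(e^{-\ell^2/2}e^{-s})$. Since $|e^{-zh}(x,x)|\le e^{-h}(x,x)\lesssim1$, this error is negligible, and so is the range $|t|>\ell/\beta$. In the remaining range, $A|z|\lesssim\ell^5$ and $\theta:=k_1|z|^{1/2}\lesssim g^{1/16}\ell^3$.

Expand $e^{-zh}(x,x)$ in a Dyson series in $V_2=V_1-V_1(x)$. We bound the two outer propagators by $\|e^{-zsh_0}(\cdot,x)\|_2\lesssim s^{-3/4}$. The term of order $m$ is then at most $(CA|z|)^m/\Gamma(m-\frac12)$, so the orders $m>\ell^6$ are negligible.

For $m\le\ell^6$, we continue the Feynman–Kac formula analytically in $z$. This is allowed because $V_2$ is a trigonometric polynomial. Up to winding terms which vanish as $L\to\infty$, the term of order $m$ is

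$$2(2\pi z)^{-3/2}e^{z/2-zV_1(x)}\,\frac{(-z)^m}{m!}\;\mathbb E\Big[\Big(\int_0^1V_2(x+\sqrt z\,X_s)\,ds\Big)^m\Big],$$

where $X$ is a standard Brownian bridge. Bernstein's inequality gives $|V_2(x+\sqrt zX_s)|\lesssim A\theta X_*e^{\theta X_*}$, with $X_*=\sup_s|X_s|$. We have $m\theta\le1$ and $\mathbb E[X_*^me^{X_*}]/m!\le\mathbb Ee^{2X_*}<\infty$. The term is therefore $\lesssim|z|^{-3/2}(CA|z|\theta)^m$.

As $A|z|\theta\ll1$, the orders $m\ge1$ add up to $O(Ak_1)$. Integration over $t$ makes this $O(Ak_1\ell)$. The order zero gives the main term of (23), with error $O(\beta\ell)$. This proves the claim.

Equation (23) verifies the hypothesis of the lemma for $d=CA\ell^{-3}$ and $\epsilon\le1/4$. For larger $\epsilon$, one uses $e^{-h/\epsilon}(x,x)\lesssim\epsilon^{3/2}$. The lemma and (23) then yield

$$\zeta*f=-V/\pi^2+O(A\ell^{-2}).$$

On the sets $V=\pm A$ this has the wrong sign, so they have measure zero. Hence (22) holds throughout the torus, and

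$$W_k=U_kf_k,\qquad U_k=\frac{4\pi\kappa\zeta_k^2}{k^2+L^{-2}}-c_1-\frac{c_2k^4}{(k^2+\Lambda_1^2)^2}. \tag{24}$$

The zero mode of (22) gives $|f_0|\le AL/4\pi\kappa$. Therefore $\mathcal N=N+L^{3/2}+O(L)\ge N$.

**(vi)** We can now derive the screening equation. Take $P$, $Z$ and $Q$ relative to $h_0$, and put $R'=JW+R$, so that $\|R'\|\lesssim A$. The operator $J^*\Pi\mathcal LJ=\gamma h_0+J^*\Pi R'$ is symmetric. Inserting $\Pi J=JP+Z$, and using (18) and $[P,u\circ P]=0$, we obtain the exact identity

$$[h_0,Q]=[P,W]-g[P,u\circ Q]+Z^*R'-R'^*Z. \tag{25}$$

Let $h_p=(p^2-1)/2$ and $s=h_{p+k}-h_p$. We add $iAQ=iAJ^*Z$ to both sides and take plane wave matrix elements:

$$(s+iA)Q_{p+k,p}=(P_{p+k}-P_p)\Big[\frac{W_k}\Omega-g(u\circ Q)_{p+k,p}\Big]+\big[Z^*R'+(iAJ^*-R'^*)Z\big]_{p+k,p}. \tag{26}$$

For $k\ne0$, $f_k=\sum_pQ_{p+k,p}$. We use (26) for the momenta with $\min(|p|,|p+k|)\le2$, which we call low. The symmetry $p\to-p-k$ makes the coefficient of $W_k$ real, so that

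$$f_k=-\chi_kW_k+e_k,\qquad\chi_k=\frac2\Omega\sum_p\frac{|P_{p+k}-P_p|\,|s|}{s^2+A^2}, \tag{27}$$

where $e_k$ collects all other terms. To estimate it, put $\tau_p=\min(1,|h_p|+A)$ and

$$I_k=\frac1\Omega\sum_{p\ \rm low}\frac{\tau_p^{-1}+\tau_{p+k}^{-1}}{s^2+A^2},\qquad I_k'=\frac1\Omega\sum_p\frac{|P_{p+k}-P_p|}{s^2+A^2}.$$

For $A\le|k|\le5$, these sums converge uniformly to integrals. We integrate first over the plane perpendicular to $k$, on which $s$ is constant. There the integral of $\tau^{-1}$ is $O(\ell)$. The set $P_{p+k}\neq P_p$ has area at most $2\pi|s|$, with equality when $|k|\le1$ and $|s|\le|k|/2$. Hence

$$I_k\lesssim\frac\ell{A|k|},\qquad I_k'\lesssim\frac\ell{|k|},\qquad\chi_k\lesssim1,$$

and $\chi_k\gtrsim1$ for $A\le|k|\le1$. For $|k|\ge5$, the low momenta have $|s|\ge k^2/10$, so $I_k+I'_k\lesssim\ell$ and $\chi_k\lesssim k^{-2}$. With $\theta_k=k^2/(k^2+g)$, it follows for all $|k|\ge A$ that

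$$\theta_kI_k\lesssim\frac\ell{A\sqrt g},\qquad\theta_kI_k'\lesssim\frac\ell{\sqrt g},\qquad1+\chi_kU_k\gtrsim\frac1{\theta_k}. \tag{28}$$

There are three contributions to $\sum_{|k|\ge A}\theta_k|e_k|^2$.

(a) The momenta which are not low give the Fourier coefficients of the diagonal of $1(|p|>2)Z^*Z\,1(|p|>2)$. The shell sum of the lemma bounds this diagonal by $CA^2$. By Parseval's identity, the contribution is $\lesssim\Omega^2A^4$.

(b) By (20), $\|Z|p\rangle\|\lesssim A/(|h_p|+A)$, so $\sum_p\tau_p\|Z|p\rangle\|^2\lesssim\Omega A^2\ell$. In the last bracket of (26), $Z$ or $Z^*$ is multiplied by an operator of norm $\lesssim A$. We apply the Schwarz inequality in $p$, with the weight $\tau$ on the side of $Z$, and then sum over $k$. By (28), the contribution is $\lesssim\Omega^2A^3\ell^2/\sqrt g$.

(c) We have $\|Q\|_{HS}^2\le\|Z\|_{HS}^2\lesssim\Omega A$, $|Q(x,y)|\lesssim A\ell$ and $|u(x)|\lesssim1/|x|$. Separating distances below and above 1 gives $\|u\circ Q\|_{HS}^2\lesssim\Omega A$. By the Schwarz inequality with $I_k'$, the exchange term contributes $\lesssim\Omega^2g^2A\ell/\sqrt g$.

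The largest of the three is (b), and $A^3\ell^2/\sqrt g=\delta\ell^{11}$. Since $gu_k+c_1\lesssim1/\theta_k$, equations (24), (27) and (28) give

$$\frac1\Omega\sum_{|k|\ge A}(gu_k+c_1)|f_k|^2\lesssim\frac1\Omega\sum_{|k|\ge A}\theta_k|e_k|^2\lesssim\Omega\delta\ell^{11}.$$

For $|k|<A$, including $k=0$, equation (22) bounds the corresponding sum by $C(A^2/g)\|V\|_2^2\lesssim\Omega A^4/g\lesssim\Omega\delta$. Finally, (21) gives $c_2\|f^\sharp\|_2^2\lesssim\Omega g^{155/72}\ell^8\lesssim\Omega\delta$. Altogether,

$$gD(f)+G(f)\lesssim\Omega\delta\ell^{11}. \tag{29}$$

**(vii)** It remains to use $\Psi$ as a trial state for the gas without phonons. By (15),

$$\Big\langle\omega N_{ph}+\int\Phi q\Big\rangle\ge-\lambda gD(f)-2\sum_k\mu_k^2\,\langle\tilde q_k\Psi,K^{-1}\tilde q_k\Psi\rangle .$$

Apply (13) to $\cos kx$ and $\sin kx$. The last expectation is $\lesssim\Omega/c_1$ for all $k$, and $\lesssim\Omega/c_2$ for $|k|\ge\Lambda_1$. The sum is thus

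$$\lesssim\Omega g\omega\,(\Lambda_1/c_1+\Lambda/c_2)\lesssim\Omega\delta\ell^4. \tag{30}$$

To restore the short range repulsion, we bound the pair density $\rho_2=\|\Xi\|^2$, where $\Xi=\psi(y)\psi(x)\Psi$. We use a differential inequality of the Hoffmann-Ostenhof type [16]. Equation (17) gives

$$\big[K+h_{0,x}+h_{0,y}+W(x)+W(y)+\xi(x)+\xi(y)+gu(x-y)\big]\,\Xi=0 .$$

A displacement of the oscillators transforms $K+2\xi(x)$ into $K+2\eta g\sigma(x)-2\lambda gu(0)$. By (11), this is at least $-Cg\Lambda$. Averaging this bound at $x$ and $y$, we get $\Delta\rho_2\ge-Cg\Lambda\rho_2$ in six dimensions.

The mean value inequality bounds $\rho_2$ by $C(g\Lambda)^3$ times its integral over a product of two unit balls. That integral is $\lesssim\ell^2$, by (13) and (14) applied to a smooth bump function. Consequently,

$$g\Big\langle\sum_{i<j}Y_\Lambda(x_i-x_j)\Big\rangle\lesssim\Omega g\Lambda^{-2}(g\Lambda)^3\ell^2=\Omega g^{11/4}\ell^2\lesssim\Omega\delta. \tag{31}$$

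Combining (7), (29), (30), (31) and $D_A\ge0$, we obtain

$$\mathcal F(\Psi)\ge\langle H_e\rangle-\mathcal N/2-C\Omega\delta\ell^{11}-o(N).$$

We finally trace out the phonons and $\mathcal N-N=o(N)$ electrons. This lowers the kinetic energy and multiplies the interaction by a factor $1-o(1)$. By (4), $E_e\le\langle H_e\rangle+o(N)$. Comparison with (9) gives (6), and the theorem is proved.

Let us now compare the result with the phase diagram of [1]. Pekar's energy is $c_P\lambda^2E_*/2$, and his polaron radius $R_P$ is of order $a_*/\lambda$. At fixed $\eta$, the theorem shows that $B$ exceeds 90% of Pekar's energy when $n^{1/3}R_P$ is below one constant. It falls below 10% when $n^{1/3}R_P$ is above another. Neither constant depends on $\alpha\ge\alpha_0$. This establishes the Mott-like density scale of [1], for finite phonon frequency as well as in the adiabatic limit.

The bound (3) applies whatever the nature of the ground state. No crystal, glass or liquid of polarons can keep a finite binding energy at high density, and the same is true of bipolarons and larger clusters. A polaron liquid formed at intermediate coupling must therefore dissociate in its turn. The static dielectric constant drops out of the exchange, logarithmic and constant terms of the high density energy.

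The theorem is asymptotic, and its constants are not suited to estimating the critical density of a real material. We do not expect the exponent $1/8$ to be optimal. The theorem does not decide whether the dissociation is a sharp transition, or whether a polaron liquid precedes it, so it does not determine the coupling $\alpha^*$ of [1]. It says nothing about the conductivity, and it allows superconducting or charge density wave order whose energy lies below the bound (3).

In conclusion, polaron dissociation follows from the many-body Fröhlich Hamiltonian itself. For any nonzero coupling and any ratio $0<\varepsilon_\infty/\varepsilon_s<1$, the binding energy and the polarization energy per electron vanish at high density, at a rate that is uniform in the strong coupling limit.

---

[1] P. Quémerais and S. Fratini, *Polaron Dissociation at the Insulator-to-Metal Transition*, cond-mat/9709182.

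[2] S. Fratini and P. Quémerais, Eur. Phys. J. B **14**, 99 (2000); **29**, 41 (2002).

[3] G. Rastelli and S. Ciuchi, *Wigner crystallization in a polarizable medium*, cond-mat/0406079.

[4] L. F. Lemmens, J. T. Devreese and F. Brosens, Phys. Stat. Sol. (b) **82**, 439 (1977); G. Iadonisi, G. Capone, V. Cataudella and G. De Filippis, Phys. Rev. B **53**, 13497 (1996).

[5] C. Verdi, F. Caruso and F. Giustino, arXiv:1705.02967; C. A. Perroni, G. De Filippis and V. Cataudella, arXiv:2104.00469; N. Kandolf, C. Verdi and F. Giustino, arXiv:2202.05365.

[6] R. L. Frank, E. H. Lieb, R. Seiringer and L. E. Thomas, Publ. Math. IHÉS **113**, 39 (2011).

[7] G. M. Graf and J. P. Solovej, Rev. Math. Phys. **6**, 977 (1994).

[8] Y. Chen, Y. Ma and Z. Zhao, *The Gell-Mann–Brueckner formula through constant order for Coulomb jellium in the thermodynamic limit*, arXiv:2612.34140.

[9] S. J. Miyake, J. Phys. Soc. Jpn. **38**, 181 (1975); E. H. Lieb, Stud. Appl. Math. **57**, 93 (1977).

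[10] E. H. Lieb and K. Yamazaki, Phys. Rev. **111**, 728 (1958).

[11] E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **118**, 177 (1988), Theorem 5. For fermions in $\mathbb R^3$ with a fixed number of spin states, the kinetic energy dominates a constant times the sum of the inverse squared nearest neighbour distances. Equation (5) follows by Fock space localization with a fixed finite partition of unity on the scale $L$. This adds $O(N/L^2)$ to the kinetic energy. Two electrons within unit distance are kept together in one of the pieces with a probability bounded below.

[12] J. Dereziński and C. Gérard, Rev. Math. Phys. **11**, 383 (1999).

[13] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988). In these works the domination comes from reflection positivity.

[14] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

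[15] D. Kinderlehrer and G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications* (Academic Press, 1980), Chap. IV.

[16] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).
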